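\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\bibpunct{(}{)}{,}{a}{}{;}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assu}{Assumption}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\cP{\mathcal{P}}
\newcommand\cL{\mathcal{L}}
\newcommand\cE{\mathcal{E}}
\newcommand\W{\mathcal{W}}
\newcommand\eps{\varepsilon}
\newcommand\im{\mathrm{i}}
\newcommand\uno[1]{\mathbf{1}_{\{#1\}}}

\title{A short proof of conditional propagation of chaos\\ for mean field systems of interacting neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erny, L\"ocherbach and Loukianova proved that the empirical measure of a system of $N$ spiking neurons, with resets and centred interactions of size $1/\sqrt N$, converges to the conditional law of a limit neuron given a common Brownian motion. We give a short proof of their theorem. The empirical measure is a fixed function of two objects: a real valued martingale, and the empirical measure of the individual noises. The second has a deterministic limit, so Slutsky's lemma and the continuous mapping theorem reduce the problem to the convergence of the first. Its limit solves a scalar It\^o equation with a Lipschitz path-dependent coefficient. The same equation gives the well-posedness of the limit system. The proof works for every bounded Lipschitz spiking rate that is bounded away from zero, and for every initial law.
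\end{abstract}

\noindent{\bf MSC 2020:} 60K35, 60F17, 60G55, 60H10.\\
{\bf Keywords:} Mean field interaction, Interacting particle systems, Conditional propagation of chaos, Common noise, Continuous mapping theorem.

\section*{Introduction}

We consider $N$ neurons whose membrane potentials evolve, informally, according to
\begin{equation}\label{eq:intro}
dX^{N,i}_t=-\alpha X^{N,i}_t\,dt-X^{N,i}_{t-}\,dZ^{N,i}_t+\frac1{\sqrt N}\sum_{j\neq i}U^j(t)\,dZ^{N,j}_t,\qquad 1\le i\le N.
\end{equation}
The process $Z^{N,j}$ counts the spikes of neuron $j$ and has intensity $f(X^{N,j}_{t-})$. The weights $U^j(t)$ are i.i.d.\ and centred, with variance $\sigma^2$. A spike thus sends the potential of its emitter to $0$ and shifts all other potentials by one and the same small amount. With interactions of size $1/N$, models of this kind go back to \cite{DGLP} and \cite{FL}.

The scaling $1/\sqrt N$ was studied by \cite{ELL}. They showed that the small jumps add up to a Brownian motion $W$ shared by all neurons, and that the empirical measure $\mu^N=N^{-1}\sum_i\delta_{X^{N,i}}$ converges in distribution to $\cL(\bar X^1|W)$, where
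$$
d\bar X^i_t=-\alpha\bar X^i_t\,dt-\bar X^i_{t-}\,d\bar Z^i_t+\sigma\sqrt{\E[f(\bar X^i_t)|W]}\,dW_t
$$
and $\bar Z^i$ has intensity $f(\bar X^i_{t-})$. Their proof identifies the limit points of $\mu^N$ through a martingale problem for pairs of neurons. Representation theorems then rebuild $W$ and the Poisson measures. Exchangeability and an auxiliary particle system show that $W$ is the only common noise. The well-posedness of the limit is a separate argument, carried out in a distance $|a(x)-a(y)|$ whose existence is an additional hypothesis on $f$.

Later work has extended the result or made it quantitative. \cite{ELLwhite} treat more general simultaneous jumps. \cite{ELLstrong} obtain a rate from the Koml\'os--Major--Tusn\'ady coupling and a time discretisation. \cite{BL} obtain Wasserstein bounds in an abstract framework, from quantitative central limit theorems and the stochastic sewing lemma. For weights attracted to a stable law, \cite{LLM} derive tightness from a study of the sum of the small jumps. They then identify the limit through the characteristics of pairs of particles, a representation step and an identification of the directing measure.

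Let us explain the proof given here. Nothing changes in \eqref{eq:intro} if a spiking neuron receives its own small jump just before being reset. Hence all neurons receive exactly the same input,
$$
M^N_t=\frac1{\sqrt N}\sum_{j=1}^N\int_0^tU^j(s)\,dZ^{N,j}_s ,
$$
and $X^{N,i}=\Phi(M^N,\xi^i)$. Here $\xi^i$ is the individual noise of neuron $i$, and $\Phi$ is an explicit map that does not depend on $N$. It follows that
$$
\mu^N=\Psi(M^N,\eta^N),\qquad \eta^N=\frac1N\sum_{i=1}^N\delta_{\xi^i},
$$
for a fixed map $\Psi$. The martingale $M^N$ is not independent of the $\xi^i$. This does no harm, because $\eta^N$ converges to the \emph{deterministic} law $\eta$ of $\xi^1$. Whenever $M^N$ converges in distribution to a continuous process $M$, Slutsky's lemma and the continuity of $\Psi$ give $\mu^N\to\Psi(M,\eta)$. So the limit is a function of $M$ alone. In particular the bracket of $M$ is a function of $M$, and we obtain a closed scalar equation
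$$
dM_t=\sigma\sqrt{F_t(M)}\,dW_t ,
$$
where $F_t(m)$ is the mean spiking rate at time $t$ of one neuron driven by the deterministic path $m$. The functional $F$ is Lipschitz, so It\^o's theorem determines the law of $M$.

Both the continuity of $\Psi$ and the Lipschitz property of $F$ come from one elementary inequality, \eqref{eq:tie} below. We need no martingale problem for pairs, no reconstruction of Poisson measures, no de Finetti theorem, no auxiliary system and no time discretisation. The function $a$ and the moment condition on the initial law also disappear. On the other hand, we obtain no rate, and we use that the common input acts additively.

Writing an empirical measure as a continuous function of the empirical measure of the noises is an idea of \cite{Tanaka}. It was developed by \cite{CDFM}, who also allow a common noise given in advance and independent of the individual ones; see also \cite{CD}. The process $M^N$, and the expression of a potential through its last spiking time, already appear in the informal discussion of \cite{ELL}. Comparing two point processes by thinning the same Poisson measure is standard, see \cite{BM}. What appears to be new is the use of Tanaka's idea for a common noise that the particles create themselves, together with the reduction to the scalar equation above.

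\medskip
{\bf Organisation of the paper.} Section~\ref{sec:model} introduces the two systems, solves the limit system and states the main result, Theorem~\ref{thm:main}. Section~\ref{sec:proof} proves it. The Appendix states the textbook theorems that we use, labelled (A)--(D), and checks measurability.

\section{Notation, Model and main results}\label{sec:model}

\subsection{Notation}

For a separable metric space $S$, the set $\cP(S)$ of probability measures on $S$ carries the weak topology, and $\Rightarrow$ denotes convergence in distribution. We write $D=D(\R_+,\R)$ for the Skorokhod space, and $\|m\|_t=\sup_{s\le t}|m_s|$ for $m\in D$. Recall that $y^n\to y$ in $D$ if and only if there are increasing homeomorphisms $\ell_n$ of $\R_+$ such that $\ell_n\to\mathrm{id}$ and $y^n\circ\ell_n\to y$, both locally uniformly \citep[Proposition~3.5.3]{EK}. If $y$ is continuous, this amounts to locally uniform convergence of $y^n$ to $y$.

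\subsection{The finite system}

Fix $\alpha>0$, a function $f:\R\to\R_+$ and two probability measures $\nu,\nu_0$ on $\R$.

\begin{assu}\label{ass:f}
The function $f$ is Lipschitz with constant $L$, and $0<\inf f\le\sup f=:\lambda<\infty$.
\end{assu}

\begin{assu}\label{ass:nu}
The law $\nu$ is centred and has a finite variance $\sigma^2$.
\end{assu}

Both assumptions are in force from now on.

\begin{rem}
\cite{ELL} suppose that $f$ is Lipschitz, that $\inf f>0$, that Assumption~\ref{ass:nu} holds and that $\nu_0$ has a second moment. They also require, among other conditions, that $|f(x)-f(y)|\le C|a(x)-a(y)|$ for a bounded increasing function $a$. This forces $f$ to be bounded, so their hypotheses imply ours. It also forces $f$ to have finite total variation, which excludes for instance $f(x)=2+\sin x$.
\end{rem}

Let $\pi^i$, $i\ge1$, be Poisson measures on $\R_+\times\R_+\times\R$ with intensity $ds\,dz\,\nu(du)$, let $X^i_0$, $i\geq1$, have law $\nu_0$, and suppose that all these objects are independent. For $1\le i\le N$,
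\begin{equation}\label{eq:dyn}
\begin{aligned}
X^{N,i}_t=X^i_0&-\alpha\int_0^tX^{N,i}_s\,ds-\int_{[0,t]\times\R_+\times\R}X^{N,i}_{s-}\uno{z\le f(X^{N,i}_{s-})}\,\pi^i(ds,dz,du)\\
&+\frac1{\sqrt N}\sum_{j\ne i}\int_{[0,t]\times\R_+\times\R}u\,\uno{z\le f(X^{N,j}_{s-})}\,\pi^j(ds,dz,du).
\end{aligned}
\end{equation}
Only the atoms with $z\le\lambda$ matter. Almost surely their times are distinct and do not accumulate, so \eqref{eq:dyn} is solved uniquely from one atom to the next. Using the same noises for all $N$ has no effect on the law of each system. We put $\mu^N=N^{-1}\sum_{i=1}^N\delta_{X^{N,i}}\in\cP(D)$.

\subsection{The limit system}

Let $W$ be a standard Brownian motion independent of $(X_0^i,\pi^i)_{i\ge1}$. Let $(\W_t)_t$ be its completed filtration and $\W=\W_\infty$. We look for c\`adl\`ag adapted processes $\bar X^i$, $i\ge1$, such that
\begin{equation}\label{eq:limit}
\begin{aligned}
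\bar X^i_t=X^i_0&-\alpha\int_0^t\bar X^i_s\,ds-\int_{[0,t]\times\R_+\times\R}\bar X^i_{s-}\uno{z\le f(\bar X^i_{s-})}\,\pi^i(ds,dz,du)\\
&+\sigma\int_0^t\sqrt{\E[f(\bar X^i_s)|\W]}\,dW_s .
\end{aligned}
\end{equation}
As in \cite{ELL}, the last integrand is understood as a $(\W_t)_t$-progressively measurable version of the conditional expectation. To solve \eqref{eq:limit}, we first study one neuron driven by a deterministic input.

\medskip
\noindent{\it The individual noise.} Let $\Xi$ be the set of sequences $\xi=(x,(t_k,z_k)_{k\ge1})$ with $x\in\R$, $z_k\in[0,\lambda]$ and $0=:t_0<t_1<t_2<\dots\to\infty$. With coordinatewise convergence, $\Xi$ is a separable metric space. Let $\xi^i\in\Xi$ consist of $X_0^i$ and of the coordinates $(s,z)$ of the atoms of $\pi^i$ with $z\le\lambda$, in chronological order. The $\xi^i$ are i.i.d., and we call their law $\eta$. Under $\eta$, the variable $x$ has law $\nu_0$, the $t_k$ form a Poisson process of rate $\lambda$, the $z_k$ are uniform on $[0,\lambda]$, and $x,(t_k)_k,z_1,z_2,\dots$ are independent.

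\medskip
\noindent{\it The solution map.} For $m\in D$ and $\xi\in\Xi$, let $\Phi(m,\xi)$ be the path $y\in D$ determined by $y_0=x+m_0$ and by the following rule.
\begin{equation}\label{eq:rule}
\parbox{0.85\linewidth}{Call $t_k$, $k\geq1$, a spiking time if $z_k\le f(y_{t_k-})$. Then $y$ vanishes at each spiking time, and $y_t-y_s=m_t-m_s-\alpha\int_s^ty_v\,dv$ whenever $(s,t]$ contains no spiking time.}
\end{equation}
There is exactly one such path, and it is explicit. Indeed, put
$$
I(m)_t=m_t-\alpha\int_0^te^{-\alpha(t-s)}m_s\,ds .
$$
The map $I$ is linear, $\|I(m)\|_t\le2\|m\|_t$, and $I(m)_t=m_t-\alpha\int_0^tI(m)_s\,ds$. So the rule says that $y-I(m)$ solves $\dot w=-\alpha w$ between spiking times, and it is equivalent to
\begin{equation}\label{eq:phi}
y_t=I(m)_t+c_ke^{-\alpha t}\qquad\text{for } t_k\le t<t_{k+1},\ k\ge0,
\end{equation}
where $c_0=x$ and, for $k\ge1$,
\begin{equation}\label{eq:rec}
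r_k=f\big(I(m)_{t_k-}+c_{k-1}e^{-\alpha t_k}\big),\qquad
c_k=\begin{cases}-e^{\alpha t_k}I(m)_{t_k}&\text{if } z_k\le r_k,\\ c_{k-1}&\text{if } z_k>r_k.\end{cases}
\end{equation}
The value $y_t$ depends only on $x$, on the restriction of $m$ to $[0,t]$ and on the pairs $(t_k,z_k)$ with $t_k\le t$.

For fixed $m$, the threshold $r_k$ is a function of $(x,t_1,\dots,t_k,z_1,\dots,z_{k-1})$. Under $\eta$, the variable $z_k$ is uniform on $[0,\lambda]$ and independent of this vector. Therefore, for all $t,\delta\ge0$,
\begin{equation}\label{eq:tie}
\eta\big(\exists k\geq 1:\ t_k\le t,\ |z_k-r_k|\le\delta\big)\le\sum_{k\ge1}\frac{2\delta}\lambda\,\eta(t_k\le t)=2\delta t .
\end{equation}

For $\rho\in\cP(\Xi)$, let $\Psi(m,\rho)\in\cP(D)$ be the image of $\rho$ under $\Phi(m,\cdot)$. Finally, set
$$
F_t(m)=\int_\Xi f\big(\Phi(m,\xi)_t\big)\,\eta(d\xi)\in[\inf f,\lambda].
$$

\begin{lem}\label{lem:lip}
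For all $m,m'\in D$ and $t\ge0$, we have $|F_t(m)-F_t(m')|\le4L(1+2\lambda t)\,\|m-m'\|_t$.
\end{lem}

\begin{proof}
Put $\eps=\|m-m'\|_t$, so that $\|I(m)-I(m')\|_t\le2\eps$. We use the same $\xi$ for both inputs, and primes for the quantities attached to $m'$. Suppose that $|z_k-r_k|>4L\eps$ for all $k\ge1$ with $t_k\le t$. We claim that
$$
|c_k-c'_k|\,e^{-\alpha t_k}\le2\eps\qquad\text{whenever }t_k\le t .
$$
This is clear for $k=0$. If it holds for $k-1$, then $|r_k-r_k'|\le4L\eps$. Hence $z_k$ lies on the same side of $r_k$ and $r'_k$, and the same line of \eqref{eq:rec} applies to both inputs. Either line gives the claim for $k$.

By \eqref{eq:phi} we get $|y_t-y'_t|\le4\eps$. By \eqref{eq:tie}, the remaining $\xi$ have probability at most $8L\eps t$. Thus $|F_t(m)-F_t(m')|\le4L\eps+\lambda\cdot8L\eps t$.
\end{proof}

Since $F\ge\inf f>0$, the square root of $F$ is also Lipschitz in $m$, uniformly on bounded time intervals. If $m$ is continuous, so is $t\mapsto F_t(m)$, by dominated convergence, because a given $t$ is $\eta$-almost surely not one of the $t_k$, $k\geq 1$. By It\^o's theorem (D), the scalar equation
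\begin{equation}\label{eq:scalar}
M_t=\sigma\int_0^t\sqrt{F_s(M)}\,dW_s
\end{equation}
has a unique solution, which we call $\bar M$. It is $(\W_t)_t$-adapted, and uniqueness in law holds for \eqref{eq:scalar}.

\begin{thm}\label{thm:limit}
The system \eqref{eq:limit} has a pathwise unique solution, namely $\bar X^i=\Phi(\bar M,\xi^i)$. Given $\W$, the processes $\bar X^i$ are i.i.d.\ with law $\Psi(\bar M,\eta)$.
\end{thm}

\begin{proof}
Let $M$ be any continuous $(\W_t)_t$-adapted process with $M_0=0$. The $\xi^i$ are i.i.d.\ and independent of $\W$. So, given $\W$, the paths $\Phi(M,\xi^i)$ are i.i.d.\ with law $\Psi(M,\eta)$. In particular, for every $s$,
\begin{equation}\label{eq:cond}
\E\big[f(\Phi(M,\xi^i)_s)\,\big|\,\W\big]=F_s(M)\quad\text{a.s.}
\end{equation}
Moreover, by \eqref{eq:rule}, $\Phi(M,\xi^i)$ is the unique solution of the equation obtained from \eqref{eq:limit} by replacing its last term with $M_t$.

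Taking $M=\bar M$, we see from \eqref{eq:scalar} and \eqref{eq:cond} that $\Phi(\bar M,\xi^i)$ solves \eqref{eq:limit}. Conversely, let $\bar X^i$ solve \eqref{eq:limit}, and call $M$ the last term of that equation. Then $\bar X^i=\Phi(M,\xi^i)$. By \eqref{eq:cond}, $M$ solves \eqref{eq:scalar}, whence $M=\bar M$.
\end{proof}

\subsection{Convergence to the limit system}

The following statement contains the main theorem of \cite{ELL} (Theorem~1.7 in the arXiv version).

\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass:f} and~\ref{ass:nu}, and for any initial law $\nu_0$, the sequence $\mu^N$ converges in distribution in $\cP(D)$ to $\mu=\cL(\bar X^1|\W)$, where $(\bar X^i)_{i\ge1}$ solves \eqref{eq:limit}.
\end{thm}

\begin{cor}
For every $p\ge1$, we have $(X^{N,1},\dots,X^{N,p})\Rightarrow(\bar X^1,\dots,\bar X^p)$ in $D^p$.
\end{cor}

\begin{proof}
Let $g_1,\dots,g_p$ be bounded and continuous on $D$. The law of \eqref{eq:dyn} is symmetric, so
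$$
\E\prod_{j=1}^pg_j(X^{N,j})=\E\prod_{j=1}^p\mu^N(g_j)+O(1/N)\longrightarrow\E\prod_{j=1}^p\mu(g_j)=\E\prod_{j=1}^pg_j(\bar X^j),
$$
by Theorems~\ref{thm:main} and~\ref{thm:limit}. Such products determine weak convergence on $D^p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We introduce
$$
M^N_t=\frac1{\sqrt N}\sum_{j=1}^N\int_{[0,t]\times\R_+\times\R}u\,\uno{z\le f(X^{N,j}_{s-})}\,\pi^j(ds,dz,du),\qquad
V^N_t=\int_0^t\frac1N\sum_{j=1}^Nf(X^{N,j}_s)\,ds,
$$
and $\eta^N=N^{-1}\sum_{i=1}^N\delta_{\xi^i}$. The last term of \eqref{eq:dyn} differs from $M^N$ only by jumps at the spiking times of neuron $i$. At these times no other neuron spikes, and $X^{N,i}$ vanishes. So $X^{N,i}$ obeys the rule \eqref{eq:rule} with $m=M^N$ and $\xi=\xi^i$. Almost surely, therefore,
\begin{equation}\label{eq:key}
X^{N,i}=\Phi(M^N,\xi^i)\quad(1\le i\le N),\qquad\text{and}\qquad\mu^N=\Psi(M^N,\eta^N).
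\end{equation}
We show in turn that $M^N$ is tight, that $\mu^N$ converges whenever $M^N$ does, and that every limit of $M^N$ has the law of $\bar M$.

\subsection{Tightness of $(M^N)_N$}

\begin{prop}\label{prop:tight}
The sequence $(M^N)_N$ is tight in $D$, and each of its limits in distribution is almost surely continuous.
\end{prop}

\begin{proof}
As $\nu$ is centred, $M^N$ is a square integrable martingale, and its predictable bracket is $\sigma^2V^N$. The process $V^N$ is $\lambda$-Lipschitz. Doob's inequality and optional stopping give
$$
\E\|M^N\|_T^2\le4\sigma^2\lambda T,\qquad\E\big[(M^N_{S'}-M^N_S)^2\big]\le\sigma^2\lambda\delta,
$$
for all $T>0$ and all bounded stopping times $S\le S'\le S+\delta$. Moreover, counting the atoms with $s\le T$, $z\le\lambda$ and $|u|>\eps\sqrt N$, we find
$$
P\Big(\sup_{t\le T}|\Delta M^N_t|>\eps\Big)\le\lambda TN\,\nu\big(|u|>\eps\sqrt N\big)\le\frac{\lambda T}{\eps^2}\int_{|u|>\eps\sqrt N}u^2\,\nu(du)\longrightarrow0 .
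$$
Aldous' criterion (C) applies.
\end{proof}

\subsection{Joint convergence of $(M^N,\mu^N)$}

\begin{lem}\label{lem:cont}
If $m$ is a continuous path, then $\Psi:D\times\cP(\Xi)\to\cP(D)$ is continuous at $(m,\eta)$.
\end{lem}

\begin{proof}
{\it Step 1.} By \eqref{eq:tie} with $\delta=0$, for $\eta$-almost every $\xi$ we have $z_k\ne r_k$ for all $k$. We fix such a $\xi$ and show that $\Phi$ is continuous at $(m,\xi)$.

Let $(m^n,\xi^n)\to(m,\xi)$, and use a superscript $n$ for the quantities attached to $(m^n,\xi^n)$. Then $I(m^n)$ converges locally uniformly to the continuous path $I(m)$. Hence $I(m^n)_{t^n_k-}$ and $I(m^n)_{t^n_k}$ both tend to $I(m)_{t_k}$. We deduce by induction that $c^n_k\to c_k$ for every $k$. This is clear for $k=0$. If it holds for $k-1$, then $r^n_k\to r_k$. Since $z^n_k\to z_k\ne r_k$, for large $n$ the same line of \eqref{eq:rec} defines $c_k^n$ and $c_k$, and so $c_k^n\to c_k$.

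Let $\ell_n$ map each interval $[t_k,t_{k+1}]$ affinely and increasingly onto $[t^n_k,t^n_{k+1}]$. Then $\ell_n\to\mathrm{id}$ locally uniformly. On $[t_k,t_{k+1})$, formula \eqref{eq:phi} gives
$$
y^n\circ\ell_n=I(m^n)\circ\ell_n+c^n_ke^{-\alpha\ell_n}\longrightarrow y\quad\text{uniformly.}
$$
Finitely many of these intervals cover any compact set, so $y^n\to y$ in $D$.

{\it Step 2.} Let $(m^n,\rho^n)\to(m,\eta)$. Then $\delta_{m^n}\otimes\rho^n\to\delta_m\otimes\eta$ weakly. By Step~1, $\Phi$ is continuous almost everywhere for the limit measure. By the continuous mapping theorem (B), the images of these measures under $\Phi$ converge, which means that $\Psi(m^n,\rho^n)\to\Psi(m,\eta)$.
\end{proof}

\begin{prop}\label{prop:joint}
If $M^N\Rightarrow M$ along a subsequence, then $(M^N,\mu^N)\Rightarrow(M,\Psi(M,\eta))$ along the same subsequence.
\end{prop}

\begin{proof}
By the law of large numbers (A), $\eta^N\to\eta$ almost surely. This limit is deterministic, so Slutsky's lemma (B) gives $(M^N,\eta^N)\Rightarrow(M,\eta)$. The process $M$ is continuous by Proposition~\ref{prop:tight}. We conclude by \eqref{eq:key}, Lemma~\ref{lem:cont} and the continuous mapping theorem.
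\end{proof}

\subsection{Martingale problem}

\begin{prop}\label{prop:ident}
If $M^N\Rightarrow M$ along a subsequence, then $M$ has the law of $\bar M$.
\end{prop}

\begin{proof}
All limits are taken along the subsequence. Put $V_t=\int_0^tF_s(M)\,ds$. This process is adapted to the filtration of $M$.

{\it Step 1.} The function $h_t(y)=\int_0^tf(y_s)\,ds$ is bounded and continuous on $D$. Its integral is $V^N_t$ under $\mu^N$, and $V_t$ under $\Psi(M,\eta)$. By Proposition~\ref{prop:joint} and the continuity of $M$, the finite-dimensional distributions of $(M^N,V^N)$ converge to those of $(M,V)$.

{\it Step 2.} Fix $\theta\in\R$. By Assumption~\ref{ass:nu},
$$
\kappa_N:=N\int_\R\big(1-e^{\im\theta u/\sqrt N}\big)\,\nu(du)\longrightarrow\frac{\sigma^2\theta^2}2 .
$$
Let $\cE^N_t=\exp(\im\theta M^N_t+\kappa_NV^N_t)$, and let $\tilde\pi^j$ be the compensated version of $\pi^j$. It\^o's formula gives
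$$
\cE^N_t=1+\sum_{j=1}^N\int_{[0,t]\times\R_+\times\R}\cE^N_{s-}\big(e^{\im\theta u/\sqrt N}-1\big)\uno{z\le f(X^{N,j}_{s-})}\,\tilde\pi^j(ds,dz,du).
$$
Since $|\cE^N_t|\le e^{|\kappa_N|\lambda t}$, the process $\cE^N$ is a martingale, bounded on compact time intervals uniformly in $N$. For $s_1,\dots,s_p\le s\le t$ and $g:\R^p\to\R$ bounded and continuous, we thus have $\E[g(M^N_{s_1},\dots,M^N_{s_p})(\cE^N_t-\cE^N_s)]=0$. Step~1 allows us to pass to the limit:
\begin{equation}\label{eq:exp}
\E\Big[g(M_{s_1},\dots,M_{s_p})\Big(e^{\im\theta M_t+\sigma^2\theta^2V_t/2}-e^{\im\theta M_s+\sigma^2\theta^2V_s/2}\Big)\Big]=0 .
\end{equation}

{\it Step 3.} We have $V_t\le\lambda t$ and, by Fatou's lemma, $\E M_t^2\le\sigma^2\lambda t$. So \eqref{eq:exp} can be differentiated twice in $\theta$ under the expectation. The first and second derivatives at $\theta=0$ show that $M$ and $M^2-\sigma^2V$ are martingales in the filtration of $M$. Thus $M$ is a continuous martingale with $M_0=0$ and
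$$
\langle M\rangle_t=\sigma^2\int_0^tF_s(M)\,ds .
$$
If $\sigma=0$, then $M$ and $\bar M$ both vanish. Otherwise $B_t=\int_0^t(\sigma^2F_s(M))^{-1/2}\,dM_s$ is a continuous martingale with bracket $t$, hence a Brownian motion by L\'evy's theorem. Then $M$ solves \eqref{eq:scalar} with $B$ in place of $W$, and uniqueness in law concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:tight} and~\ref{prop:ident}, the whole sequence $M^N$ converges in distribution to $\bar M$. Proposition~\ref{prop:joint} gives $\mu^N\Rightarrow\Psi(\bar M,\eta)$. By Theorem~\ref{thm:limit}, $\Psi(\bar M,\eta)=\cL(\bar X^1|\W)$.
\end{proof}

\section{Appendix}

\subsection{Classical results}

Apart from elementary stochastic calculus, we have used the following four results. In (A) and (B), all spaces are separable metric spaces.

\begin{itemize}
\item[(A)] {\it Law of large numbers} \citep[Theorem~11.4.1]{Dudley}. The empirical measures of an i.i.d.\ sequence almost surely converge weakly to the common law.

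\item[(B)] {\it Slutsky's lemma and the continuous mapping theorem} \citep[Theorems~3.9 and~2.7]{Billingsley}. If $Y_n\Rightarrow Y$ and $Y_n'$ converges in probability to a constant $c$, then $(Y_n,Y_n')\Rightarrow(Y,c)$. No independence is required. If $Y_n\Rightarrow Y$ and the Borel map $h$ is almost surely continuous at $Y$, then $h(Y_n)\Rightarrow h(Y)$.

\item[(C)] {\it Aldous' criterion} \citep[Theorem~VI.4.5 and Proposition~VI.3.26]{JS}. Let $Y^N$ be adapted c\`adl\`ag processes. Suppose that, for all $T,\eps>0$, the sequence $\|Y^N\|_T$ is tight and
$$
\lim_{\delta\to0}\limsup_{N}\sup_{S,S'}P\big(|Y^N_{S'}-Y^N_S|>\eps\big)=0,
$$
where the supremum runs over stopping times with $S\le S'\le(S+\delta)\wedge T$. Then $(Y^N)_N$ is tight in $D$. If in addition $\sup_{t\le T}|\Delta Y^N_t|\to0$ in probability for every $T$, then every limit is almost surely continuous.

\item[(D)] {\it It\^o's theorem} \citep[Theorems~IX.2.1 and~IX.1.7, applied on each bounded time interval]{RY}. Let $b_t(m)$ be a bounded real function of $t\ge0$ and of a continuous path $m$, continuous in $t$. Suppose that for every $T$ there is $K_T$ such that $|b_t(m)-b_t(m')|\le K_T\|m-m'\|_t$ for $t\le T$. Then, on any filtered space carrying a Brownian motion $W$, the equation $M_t=\int_0^tb_s(M)\,dW_s$ has a unique continuous adapted solution. This solution is adapted to the completed filtration of $W$, and its law depends only on $b$.
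\end{itemize}

\subsection{Measurability of $\Phi$ and $\Psi$}

The maps $(m,t)\mapsto I(m)_t$ and $(m,t)\mapsto I(m)_{t-}$ are Borel. By \eqref{eq:rec} and \eqref{eq:phi}, each $c_k$, and then each $\Phi(m,\xi)_t$, is a Borel function of $(m,\xi)$. The coordinates generate the Borel $\sigma$-field of $D$, so $\Phi$ is Borel.

For a bounded continuous function $G$ on $D\times\Xi$, the map $(m,\rho)\mapsto\int G(m,\xi)\,\rho(d\xi)$ is continuous. By the monotone class theorem, it is Borel for every bounded Borel $G$. Taking $G=g\circ\Phi$, with $g$ bounded and continuous on $D$, shows that $\Psi$ is Borel.

\end{document}
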